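\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{algo}[theo]{Algorithm}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\Q}{\overline{\mathbb Q}}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Rel}{Rel}
\DeclareMathOperator{\Res}{Res}

\title[Linear relations between values of Mahler functions]
{Computing the linear relations between values of Mahler functions:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Adamczewski and Faverjon proved that one can decide whether given
$q$-Mahler functions $f_1,\ldots,f_r$ are defined at an algebraic point
$\alpha$, $0<|\alpha|<1$, and then compute all linear relations over $\Q$
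between their values. This note gives a short, self-contained proof. The
theorems of Nishioka and Philippon are not used: the linear independence
statement that is needed is derived from Liouville's inequality by a
dimension count and a resultant. The algorithm then amounts to computing
one matrix of rational functions, from which both the poles and the
relations are read.
\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $q\geq2$. A \emph{$q$-Mahler function} is a convergent
series $f\in\Q\{z\}$ satisfying an equation
\begin{equation}\label{eq:mahler}
p_{-1}(z)+p_0(z)f(z)+p_1(z)f(z^q)+\cdots+p_n(z)f(z^{q^n})=0
\end{equation}
with $p_i\in\Q[z]$ and $p_0\neq0$. (Sorting exponents modulo $q$ reduces
any nontrivial equation to one with $p_0\ne0$.) Equivalently, $f$ is a
coordinate of a column $F\in\Q\{z\}^n$, for some $n$, such that
\begin{equation}\label{eq:system}
F(z)=A(z)F(z^q),\qquad A\in\GL_n(\Q(z)).
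\end{equation}
As in \cite{AF18}, a function is \emph{given} by an equation
\eqref{eq:mahler} or a system \eqref{eq:system}, together with enough
Taylor coefficients to single out the solution. We use three elementary
facts.

\begin{itemize}
\item Finitely many given functions can be placed, together with the
constant $1$, among the coordinates of a solution $F$ of one explicit
system \eqref{eq:system}. The Taylor coefficients of $F$ are computable
and lie in a number field (see Section~\ref{sec:input}).

\item With $A_k(z):=A(z)A(z^q)\cdots A(z^{q^{k-1}})$, we have
\begin{equation}\label{eq:iterate}
F(z)=A_k(z)F(z^{q^k}),
\end{equation}
which continues $F$ meromorphically to the open unit disc.

\item If $K\subset\C$ is a field, series in $K[[z]]$ that are linearly
independent over $K(z)$ remain so over $\C(z)$: expand the coefficients
of a polynomial relation in a $K$-basis of $\C$.
\end{itemize}

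Our purpose is to give a simple proof of the following two results of
Adamczewski and Faverjon \cite{AF18}.

\begin{algo}\label{algo:trans}
Given a $q$-Mahler function $f$ and $\alpha\in\Q$ with $0<|\alpha|<1$,
one can decide which of the following holds: $\alpha$ is a pole of $f$,
the number $f(\alpha)$ is algebraic, or it is transcendental.
\end{algo}

\begin{algo}\label{algo:rel}
Given $q$-Mahler functions $f_1,\ldots,f_r$ and $\alpha\in\Q$ with
$0<|\alpha|<1$, one can decide which $f_i$ have a pole at $\alpha$. If
none has, one can compute a basis of
$$
\Rel_{\Q}(f_1(\alpha),\ldots,f_r(\alpha)):=
\Bigl\{\lambda\in\Q^r:\ \sum_{i=1}^r\lambda_if_i(\alpha)=0\Bigr\}.
$$
\end{algo}

In \cite{AF18}, both go through the \emph{minimal inhomogeneous equation}
of each function, that is, its equation \eqref{eq:mahler} of least order.
We do not need that step, but we recover it as a by-product.

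\begin{algo}\label{algo:min}
The minimal inhomogeneous equation of a given $q$-Mahler function is
computable.
\end{algo}

The arithmetic content of Algorithms~\ref{algo:trans} and~\ref{algo:rel}
lies in the next theorem, which is part of \cite[Corollaire~1.5]{AF17} and
which we prove in full. A point $\beta$ with $0<|\beta|<1$ is
\emph{regular} for \eqref{eq:system} if $A$ is defined and invertible at
$\beta^{q^k}$ for all $k\geq0$.

\begin{theo}\label{thm:indep}
Let $g_1,\ldots,g_s\in\Q\{z\}$ be linearly independent over $\Q(z)$ and
form a solution $G$ of a system \eqref{eq:system}. If $\beta\in\Q$ is
regular for this system, then the $g_i$ are holomorphic at $\beta$ and
$g_1(\beta),\ldots,g_s(\beta)$ are linearly independent over $\Q$.
\end{theo}

In \cite{AF17}, Theorem~\ref{thm:indep} is deduced from Philippon's
lifting theorem \cite{Ph}. The latter rests on Nishioka's theorem
\cite{Ni90}, and so on Nesterenko's elimination theory. The most
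elementary earlier proof known to us is that of Adamczewski and Faverjon
in \cite{AF23}; see \cite{NTT} for recent simplifications of the
corresponding theory in several variables. The proof in \cite{AF23}
estimates dimensions modulo the ideal of polynomials vanishing at the
points $(A_k(\beta),\beta^{q^k})$, and obtains a ``relation matrix'' from
the Nullstellensatz. It then constructs Pad\'e approximants to the powers
of a linear form, and divides by one of these powers, which requires
analytic estimates at a point other than the origin.

We keep the overall plan of \cite{AF23}: first find a relation whose
coefficients are algebraic functions, then descend to $\Q(z)$. The four
steps just listed disappear, because we never have to show that the
auxiliary polynomial is nonzero at the points considered. We let
Liouville's inequality force it to vanish there, and then use it to
eliminate a variable.

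The algorithmic part is shorter too. The proof in \cite{AF18} uses
Theorems 1.9, 1.10 and 6.1 of \cite{AF17}, minimal equations with respect
to both $q$ and a power of $q$, and a basis of functions adapted to
$\alpha$. Here any basis will do, and the relations between the functions
come from a decreasing chain of finite-dimensional spaces.

Section~\ref{sec:functions} treats the relations between functions and
Algorithm~\ref{algo:min}. Theorem~\ref{thm:indep} is proved in
Section~\ref{sec:values}, and Algorithms~\ref{algo:trans}
and~\ref{algo:rel} follow in Section~\ref{sec:algos}.

\section{Computation of the linear relations between Mahler functions}
\label{sec:functions}

From now on, $K\subset\C$ is a number field over which the system and its
solution are defined. That functional relations can be found by bounding
first their degree, then an order of vanishing, comes from
\cite[\S6]{AF17}. We obtain both steps from one identity, based on the
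classical splitting of a series according to its exponents modulo $q$
(see \cite{Du}).

\begin{algo}\label{algo:basis}
Given a nonzero solution $F\in K\{z\}^n$ of \eqref{eq:system}, one can
select coordinates of $F$ that are linearly independent over $K(z)$,
forming a column $G$ of size $s$, and compute matrices $C\in K(z)^{n\times s}$
and $A'\in\GL_s(K(z))$ such that
$$
F(z)=C(z)G(z),\qquad G(z)=A'(z)G(z^q).
$$
\end{algo}

\begin{proof}[Description of Algorithm~\ref{algo:basis}]
We first compute the space $\mathcal R$ of \emph{relations}, that is, of
rows $w\in K(z)^n$ with $wF=0$. Write $A=B/b$, where $b$ and the entries
of $B$ are polynomials of degree at most $d$, and let $\nu\le d$ be the
order of $b$ at $0$. Define $K$-linear maps $T_0,\ldots,T_{q-1}$ of
$K[z]^n$ to itself by
$$
w(z)B(z)=\sum_{j=0}^{q-1}z^j\,(T_jw)(z^q),
$$
so that $\deg T_jw\leq(\deg w+d)/q$. Multiplying by $F(z^q)$ gives
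$$
b(z)\,w(z)F(z)=\sum_{j=0}^{q-1}z^j\,(T_jw)(z^q)F(z^q).
$$
The $q$ terms on the right involve disjoint sets of exponents. Putting
$v(w):=\ord_0(wF)$, which is infinite exactly when $w\in\mathcal R$, we
get
\begin{equation}\label{eq:order}
\nu+v(w)=\min_{0\leq j<q}\bigl(j+q\,v(T_jw)\bigr).
\end{equation}

\emph{The polynomial relations of degree at most $d$ span $\mathcal R$.}
Let $\mathcal R_h$ be the $K(z)$-span of the polynomial relations of
degree at most $h$. If $w$ is such a relation and $h>d$, then each $T_jw$
has degree less than $h$, and is a relation by \eqref{eq:order}. Hence
$\mathcal R_hB$ lies in the span of the rows $u(z^q)$,
$u\in\mathcal R_{h-1}$. Since $B$ is invertible,
$\dim\mathcal R_h\leq\dim\mathcal R_{h-1}$. Thus
$\mathcal R_h=\mathcal R_{h-1}$ for all $h>d$, and
$\mathcal R=\mathcal R_d$.

\emph{These relations are computable.} The $K$-space $E$ of polynomial
rows of degree at most $d$ is stable under the $T_j$. Put $m_0:=d+1$ and
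$m_{i+1}:=qm_i-\nu$, a strictly increasing sequence. The spaces
$$
U_i:=\{w\in E:\ v(w)\geq m_i\}
$$
decrease, and their intersection is $\mathcal R\cap E$. We compute $U_0$
from the first $d+1$ Taylor coefficients of $F$, and \eqref{eq:order}
gives
$$
U_{i+1}=\{w\in E:\ T_jw\in U_i\text{ for all }j\}.
$$
For some $i\leq\dim E=n(d+1)$ we find $U_{i+1}=U_i$. The same formula
shows that the sequence is constant from there on, so
$U_i=\mathcal R\cap E$.

Once $\mathcal R$ is known, Gaussian elimination selects a basis
$G=\Pi F$ of the $K(z)$-span of the coordinates of $F$, where $\Pi$ is a
coordinate projection, and gives $C$. Then $A'(z):=\Pi A(z)C(z^q)$
satisfies $G(z)=A'(z)G(z^q)$. This matrix is invertible, because $uA'=0$
with $u\in K(z)^s$ implies $uG=0$, hence $u=0$.
\end{proof}

\subsection{Computation of the minimal inhomogeneous equation}

\begin{proof}[Description of Algorithm~\ref{algo:min}]
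Apply Algorithm~\ref{algo:basis} to a column containing $1$ and $f$. This
gives rows $e,c\in K(z)^s$ with $1=eG$ and $f=cG$. By \eqref{eq:iterate},
$f(z^{q^k})=c_k(z)G(z)$, where $c_k(z):=c(z^{q^k})A'_k(z)^{-1}$. The
linear relations between $1,f(z),\ldots,f(z^{q^m})$ are therefore those
between the rows $e,c_0,\ldots,c_m$. Take the least $m$ for which these
rows are dependent, compute the relation, and clear denominators.
\end{proof}

\section{Linear independence of the values at a regular point}
\label{sec:values}

The height of a number, a vector or a matrix $x$ with entries $x_i\in K$
is
$$
H(x):=\prod_v\max\bigl(1,\max_i|x_i|_v\bigr)^{[K_v:\mathbb Q_v]},
$$
where $v$ runs over the places of $K$. Clearly
$H(x_i)\leq H(x)\leq\prod_iH(x_i)$. We use the following standard
consequences of the product formula and the triangle inequality (see
\cite[Chapter~3]{Wa}).

\begin{itemize}
\item[(H1)] If $x\in K^*$, then $H(1/x)=H(x)$ and
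$H(x)^{-1}\leq|x|\leq H(x)$. This is Liouville's inequality.

\item[(H2)] If a polynomial $P$ over $K$ has degree at most $D$ in each
variable, then $H(P(x_0,\ldots,x_t))\leq c_P\,(H(x_0)\cdots H(x_t))^D$,
with $c_P$ independent of $x_0,\ldots,x_t\in K$.

\item[(H3)] If $M$ has $s$ columns and $M'$ has $s$ rows, then
$H(MM')\leq s^{[K:\mathbb Q]}H(M)H(M')$.
\end{itemize}

Call a sequence of points $(a_k,x_k)\in K^*\times K^t$ \emph{admissible}
if $a_k\to0$ and there is an integer $\gamma\geq1$ such that, for all
large $k$,
\begin{equation}\label{eq:adm}
H(a_k)H(x_{k,1})\cdots H(x_{k,t})\leq|a_k|^{-\gamma}.
\end{equation}
A condition of this kind appears in the work of Corvaja and Zannier on
$S$-unit points \cite{CZ}. Write $X=(X_1,\ldots,X_t)$. We say that
$Q\in K\{z\}[X]$ \emph{vanishes on the sequence} if $Q(a_k,x_k)=0$ for all
large $k$.

The first two lemmas involve no functional equation. For $Q=X_1-f(z)$,
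the first one is Mahler's original argument \cite{Ma}.

\begin{lem}\label{lem:aux}
Let $t\geq1$. If a nonzero $Q\in K\{z\}[X]$ vanishes on an admissible
sequence, then so does some nonzero polynomial $P\in K[z,X]$.
\end{lem}

\begin{proof}
Dividing by a power of $z$, we may assume that $Q(0,X)\neq0$. Let $\delta$
be the total degree of $Q$ in $X$, and set
$$
D:=3\gamma t\delta+1,\qquad N:=3\gamma D.
$$
Let $\mathcal E_m$ be the $K$-space of elements of $K[[z]][X]/(z^N)$ of
degree less than $m$ in each $X_i$. It has dimension $Nm^t$. Since
$Q(0,X)\neq0$, multiplication by $Q$ preserves the order in $z$, so it is
injective modulo $z^N$. The codimension of $Q\mathcal E_{D-\delta}$ in
$\mathcal E_D$ is therefore
$$
N\bigl(D^t-(D-\delta)^t\bigr)\leq Nt\delta D^{t-1}
=3\gamma t\delta D^t<D^{t+1}.
$$
The polynomials of $K[z,X]$ of degree less than $D$ in each of the $t+1$
variables form a space of dimension $D^{t+1}$. Hence one of them,
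$P\neq0$, can be written
$$
P=QS+z^NR,
$$
where $S\in K[z,X]$, and $R\in K\{z\}[X]$ has degree less than $D$ in each
$X_i$.

Evaluate at $(a_k,x_k)$ for large $k$. The term $QS$ vanishes and the
coefficients of $R$ are bounded near $0$. By (H1) and \eqref{eq:adm},
$$
|P(a_k,x_k)|\leq c\,|a_k|^{N-\gamma D}=c\,|a_k|^{2\gamma D},
$$
with $c$ independent of $k$. If $P(a_k,x_k)\neq0$, then (H1), (H2) and
\eqref{eq:adm} also give
$$
|P(a_k,x_k)|\geq c_P^{-1}|a_k|^{\gamma D}.
$$
As $a_k\to0$, these two bounds are incompatible for large $k$.
\end{proof}

Let $\mathcal P:=\bigcup_{e\geq1}\C((z^{1/e}))$ be the algebraically
closed field of Puiseux series, and let $\A$ be the algebraic closure of
$\C(z)$ in $\mathcal P$.

\begin{lem}\label{lem:elim}
Let $t\geq0$. If $Q\in K\{z\}[X]$ vanishes on an admissible sequence, then
$Q(z,\xi)=0$ for some $\xi\in\A^t$.
\end{lem}

\begin{proof}
We use induction on $t$. If $t=0$, the zeros of $Q$ accumulate at $0$, so
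$Q=0$. Let $t\geq1$. We may assume that $Q\neq0$ and take $P$ as in
Lemma~\ref{lem:aux}. Its total degree $m$ in $X$ is positive, since the
$a_k$ take infinitely many values. After a change of variables
$X_i\mapsto X_i+u_iX_t$ ($i<t$) with suitable integers $u_i$, the
coefficient of $X_t^m$ in $P$ is a nonzero element of $K[z]$. This change
preserves admissibility, by (H2), and does not affect the conclusion.

The resultant $Q':=\Res_{X_t}(P,Q)\in K\{z\}[X_1,\ldots,X_{t-1}]$ belongs
to the ideal $(P,Q)$ of $K\{z\}[X]$. It therefore vanishes on the
admissible sequence $(a_k,x_{k,1},\ldots,x_{k,t-1})$. By induction,
$Q'(z,\xi')=0$ for some $\xi'\in\A^{t-1}$. Substituting $\xi'$ leaves the
leading coefficient of $P$ unchanged, so $P(z,\xi',X_t)$ and
$Q(z,\xi',X_t)$ have a common root $\xi_t\in\mathcal P$. The first of
these polynomials is nonzero and has coefficients in $\A$. Hence
$\xi_t\in\A$.
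\end{proof}

It remains to pass from $\A$ to $\C(z)$. The next lemma is known: it
follows from the regularity lemma of \cite[\S2]{AF17}, which relies on the
rationality of algebraic Mahler functions \cite[Theorem~5.1.7]{Ni96}. We
include a direct proof, using the classical count of branch points.

\begin{lem}\label{lem:descent}
Let $G\in\C[[z]]^s$ satisfy $G(z)=A(z)G(z^q)$ with $A\in\GL_s(\C(z))$. If
the coordinates of $G$ are linearly dependent over $\A$, they are linearly
dependent over $\C(z)$.
\end{lem}

\begin{proof}
Let $W$ be the unique matrix in reduced row echelon form whose rows are a
basis of $V:=\{w\in\A^s: wG=0\}$. Its entries generate a finite extension
$L$ of $\C(z)$, and it suffices to prove that $L=\C(z)$.

The automorphism $z^\rho\mapsto e^{2\pi i\rho}z^\rho$
($\rho\in\mathbb Q$) of $\mathcal P$ has fixed field $\C((z))$. It
preserves $V$, so it fixes $W$. Thus $L\subset\C((z))$. Next, the rows of
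$W(z^q)A(z)^{-1}$ are independent and lie in $V$, so they are a basis of
$V$. It follows that $W(z^q)$ is the reduced echelon form of $W(z)A(z)$,
and so has entries in $L$. Thus $L$ is stable under $z\mapsto z^q$.

Write $L=\C(z,\theta)$, and let $P(z,Y)\in\C(z)[Y]$ be the minimal
polynomial of $\theta$, of degree $m$. Then $P(z^q,Y)$ is the minimal
polynomial of $\theta(z^q)\in L$. Indeed, an equation of lower degree for
$\theta(z^q)$ would give one for $\theta$, on clearing denominators and
sorting exponents modulo $q$.

Let $\Sigma$ be the finite set of branch points of $L$ in $\C^*$, that is,
of the $a\in\C^*$ such that $P$ does not split over $\C((z-a))$. If
$a\in\C^*\setminus\Sigma$, the minimal polynomial of every element of $L$
splits over $\C((z-a))=\C((z^q-a^q))$. Applied to $P(z^q,Y)$, this says
that $a^q\notin\Sigma$. So $\Sigma$ contains all the $q$th roots of each
of its elements. Hence $q|\Sigma|\leq|\Sigma|$, and $\Sigma$ is empty. An
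extension of degree $m$ that is unramified over $\C^*$ is generated by an
$m$th root of $z$. Since $L\subset\C((z))$, this forces $m=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:indep}]
Put $a_k:=\beta^{q^k}$. By \eqref{eq:iterate} with $k$ large, $G$ is
holomorphic at $\beta$. Suppose that $\lambda G(\beta)=0$ for a nonzero
row $\lambda\in\Q^s$, and enlarge $K$ so that it contains $\beta$ and the
entries of $\lambda$. The rows $\lambda_k:=\lambda A_k(\beta)$ are nonzero
because $\beta$ is regular, and $\lambda_kG(a_k)=0$.

We have $H(a_k)=H(\beta)^{q^k}$, so $\log H(A(a_k))=O(q^k)$ by (H1) and
(H2). Since $\lambda_{k+1}=\lambda_kA(a_k)$, property (H3) gives
$$
\log H(\lambda_k)=O(1+q+\cdots+q^{k-1})=O(q^k).
$$
After renumbering the coordinates, we have $\lambda_{k,s}\neq0$ for
infinitely many $k$. For these $k$, put
$x_{k,i}:=\lambda_{k,i}/\lambda_{k,s}$ ($1\le i<s$). As
$\log|a_k|=q^k\log|\beta|$, the sequence $(a_k,x_k)$ is admissible, and
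$$
Q:=g_1(z)X_1+\cdots+g_{s-1}(z)X_{s-1}+g_s(z)
$$
vanishes on it. By Lemma~\ref{lem:elim}, the $g_i$ are linearly dependent
over $\A$. By Lemma~\ref{lem:descent}, they are linearly dependent over
$\C(z)$, hence over $\Q(z)$. This is a contradiction.
\end{proof}

\section{Description of Algorithms \ref{algo:trans} and \ref{algo:rel}}
\label{sec:algos}

\begin{proof}[Description of Algorithm~\ref{algo:rel}]
Take $K$ to contain $\alpha$, and apply Algorithm~\ref{algo:basis} to a
column containing $1,f_1,\ldots,f_r$. Keep the $r$ rows of $C$ that
correspond to $f_1,\ldots,f_r$, and call the resulting matrix $C'$.
Compute $\ell$ such that $\beta:=\alpha^{q^\ell}$ is smaller in modulus
than every nonzero pole of $A'$ and every nonzero root of $\det A'$. Then
$\beta$ is regular for the system satisfied by $G$. The explicit matrix
$M(z):=C'(z)A'_\ell(z)$ satisfies
\begin{equation}\label{eq:M}
\begin{pmatrix}f_1(z)\\ \vdots\\ f_r(z)\end{pmatrix}=M(z)\,G(z^{q^\ell}).
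\end{equation}
By Theorem~\ref{thm:indep}, $G(z^{q^\ell})$ is holomorphic at $\alpha$,
and its value $G(\beta)$ there satisfies
\begin{equation}\label{eq:nonzero}
\mu\,G(\beta)\neq0\qquad\text{for every nonzero row }\mu\in\Q^s.
\end{equation}

If the $i$th row $M_i$ of $M$ has no pole at $\alpha$, then neither has
$f_i$, by \eqref{eq:M}. If $M_i$ has a pole of order $e\geq1$, then
$(z-\alpha)^eM_i(z)$ takes a nonzero value $\mu\in K^s$ at $\alpha$, and
$(z-\alpha)^ef_i(z)$ takes the value $\mu\,G(\beta)\neq0$. Thus
\emph{$f_i$ has a pole at $\alpha$ if and only if $M_i$ has one}.

Suppose that $M$ has no pole at $\alpha$. For $\lambda\in\Q^r$ we have
$\sum_i\lambda_if_i(\alpha)=\lambda M(\alpha)G(\beta)$, so
\eqref{eq:nonzero} gives
$$
\Rel_{\Q}(f_1(\alpha),\ldots,f_r(\alpha))
=\{\lambda\in\Q^r:\ \lambda M(\alpha)=0\}.
$$
Gaussian elimination provides a basis of this kernel.
\end{proof}

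\begin{proof}[Description of Algorithm~\ref{algo:trans}]
Apply Algorithm~\ref{algo:rel} to the pair $(1,f)$. If $\alpha$ is not a
pole, then $f(\alpha)$ is algebraic exactly when
$\Rel_{\Q}(1,f(\alpha))\neq\{0\}$.
\end{proof}

\begin{rem}
The matrix $M(\alpha)$ has entries in $K$. So when $f(\alpha)$ is
algebraic, the algorithm computes it as an element of $K$. This recovers
the alternative of \cite{AF17}: $f(\alpha)$ is either transcendental or
in $K$.
\end{rem}

\section{Computation of a common system and of its solution}
\label{sec:input}

We finish by checking the first fact listed in the introduction. The
argument is standard; see \cite{Du} and \cite[\S4]{AF18}.

Let $f$ be given by \eqref{eq:mahler}, where we may assume that
$p_n\neq0$. If $n\geq1$, the column with coordinates
$1,f(z),\ldots,f(z^{q^{n-1}})$ satisfies the companion system, whose
determinant is $\pm p_n/p_0\ne0$. The solutions of this system with first
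coordinate $1$ correspond to those of \eqref{eq:mahler}. If $n=0$, then
$f=-p_{-1}/p_0$, and the column with coordinates $1,f$ satisfies
\eqref{eq:system} with
$$
A(z)=\begin{pmatrix}1&0\\ f(z)-f(z^q)&1\end{pmatrix}.
$$

Now write a system as $b(z)F(z)=B(z)F(z^q)$, with $d$ and $\nu$ as in
Section~\ref{sec:functions}, and let $F=\sum_mF_mz^m$. Comparing the
coefficients of $z^j$ for $j\leq d+\nu$ gives finitely many linear
equations in $F_0,\ldots,F_d$. For $m>d$, comparing the coefficients of
$z^{m+\nu}$ expresses $F_m$ linearly in terms of $F_0,\ldots,F_{m-1}$,
because $(m+\nu)/q<m$. This parametrizes the power series solutions
explicitly (they all converge \cite{Du}), and linear algebra finds the one
with the prescribed coefficients. Every $F_m$ is then computable. Its
entries lie in the number field generated by the coefficients of $b$ and
$B$ and the entries of $F_0,\ldots,F_d$.

Finally, for several functions, take the block diagonal sum of their
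systems, with one more block $(1)$ for the constant function $1$.

\end{document}
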